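\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{addendum}[thm]{Addendum}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notations}[thm]{Notations}
\newtheorem{assnot}[thm]{Assumptions and Notations}
\numberwithin{equation}{section}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\bsM}{{\bar{\mathcal M}}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\ch}{{\rm c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Relative proportionality and special divisors]{Relative proportionality and special divisors in subvarieties of orthogonal Shimura varieties}
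\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller-Stach, Viehweg and Zuo proved that a submanifold $Z$ of a Shimura variety of type $\SO(n,2)$ is of Hodge type once it contains enough special divisors satisfying relative proportionality. We give a short proof, based on one curvature formula and on the foliation defined by a numerical relation between the divisors. It needs neither the Simpson correspondence nor a local study of toroidal boundaries. The number of divisors required drops from a quadratic expression in the Picard number of a compactification of $Z$ to the Picard number itself. The same formula gives their relative proportionality inequality and its case of equality.
\end{abstract}
\maketitle

Let $\sM=\Gamma\backslash D$ be a connected Shimura variety of type $\SO(n,2)$, with $\Gamma$ neat. Examples are the moduli spaces of polarized K3 or abelian surfaces with a level structure. A subvariety of $\sM$ is \textit{special}, or \textit{of Hodge type}, if it comes from a Shimura subdatum.

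On a Hilbert modular surface or a two-dimensional ball quotient, the degrees of the logarithmic normal and tangent bundles of a special curve are in a fixed ratio. This is the relative proportionality of Hirzebruch and H\"ofer \cite{hi73}, \cite{bhh87}. M\"uller-Stach, Viehweg and Zuo extended it to higher dimensions in \cite[Theorem 2.3]{mvz}. Their main result \cite[Theorem 4.4]{mvz} is a converse: a submanifold $Z\subset\sM$ is special if it contains $\varsigma$ special divisors for which the ratio has the expected value. Depending on the situation, $\varsigma$ is $\rho^2+\rho+1$ or $(\rho+\delta)^2+\rho+\delta+1$. Here $\rho$ is the Picard number of a compactification $\bar Z$, and $\delta$ counts the pairs of boundary components which meet.

We reprove both theorems. The converse, Theorem \ref{main} below, holds with $\varsigma=\rho$ and without the positivity conditions on $\Omega^1_{\bar Z}(\log S_{\bar Z})$ required in \cite{mvz}. For surfaces it reads as follows, with $\theta^{(2)}$ the Griffiths-Yukawa coupling.

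\begin{theorem}\label{surface}
Let $Y\subset\sM$ be a closed non-singular surface, and let $\bar Y$ be a smooth projective compactification with strict normal crossing boundary $S_{\bar Y}$. Let $C_i\subset Y$, $i\in I$, be distinct Shimura curves, or deformations of such, with non-singular closures $\bar C_i=C_i\cup S_{\bar C_i}$. Suppose that $\#I\geq\rho(\bar Y)$.
\begin{enumerate}
\item[i)] If every $C_i$ satisfies $\theta^{(2)}_{C_i}\neq0$ and
$$2\cdot\bar C_i.\bar C_i+2\cdot\deg(S_{\bar C_i})=-K_{\bar Y}.\bar C_i+S_{\bar Y}.\bar C_i,$$
then $Y$ is of Hodge type for $\SO(2,2)$.
\item[ii)] If $\theta^{(2)}_Y=0$ and every $C_i$ satisfies
$$3\cdot\bar C_i.\bar C_i+3\cdot\deg(S_{\bar C_i})=-K_{\bar Y}.\bar C_i+2\cdot S_{\bar Y}.\bar C_i,$$
then $Y$ is of Hodge type for $\SU(2,1)$.
\end{enumerate}
\end{theorem}

The proof in \cite{mvz} builds a combination of the divisors with positive self-intersection, and then applies the Hodge index theorem and Simpson's correspondence. The construction needs the divisors themselves to have negative self-intersection in $\bar Z$. This is what leads to the comparison of toroidal compactifications, to blowing up $\bar Z$, and to the quadratic count. The later criteria in \cite{mz11} and \cite{mmz19} work with curves instead of divisors, under additional hypotheses on smoothings or on monodromy.

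Our proof of the bound never considers self-intersections. It has three steps.
\begin{enumerate}
\item The defect of proportionality is a divisor class $N$ on $\bar Z$. It contains a positive current $\Theta$ which measures how the tangent space of $Z$ turns. Relative proportionality says that a divisor is orthogonal to $N$. If such divisors span ${\rm NS}(\bar Z)_\Q$, then $Z$ is totally geodesic.
\item If they do not span, any $\rho$ of them satisfy a numerical relation. The relation defines a foliation, having one of the divisors $W$ as a leaf, and $\Theta$ vanishes along its leaves.
\item Unless $Z$ is totally geodesic, the linear spans of the leaves near $W$ single out a hyperplane in the span of $W$. This contradicts the irreducibility of the monodromy of $W$.
\end{enumerate}

The bundle $F$ used below appears in graded form in \cite{mvz}, as do the sign of its curvature and the idea of looking for relations between the divisors. For the differential geometric approach to Arakelov inequalities see Eyssidieux \cite{ey94}. The positivity of $N$ is an instance of the negativity of kernels of Higgs fields \cite{zu00}, and the way we extend $\Theta$ over the boundary is standard (see \cite[Lemma 3.1]{xu26} for a recent account). The foliation attached to a numerically trivial divisor is taken from Pereira \cite{pe06}. The hyperplane in the third step is the focal hyperplane from the classical theory of developable varieties (compare \cite{gh79}), and degenerate Gauss maps in ball quotients were studied by Mok \cite{mok10}. What we add is the use of the second and third steps in place of the boundary analysis.

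\begin{notations}\label{not}
Throughout, $\bar Z$ is a connected projective manifold of dimension $d\geq1$, $S=S_{\bar Z}$ is a strict normal crossing divisor, and $\varphi:Z=\bar Z\setminus S\to\sM$ is a morphism, generically finite over its image. Let $\V$ be the uniformizing variation of Hodge structures of weight two on $\sM$. As $\Gamma$ is neat, $\varphi^*\V$ has unipotent local monodromies. Its Deligne extension gives a logarithmic Higgs bundle $(E^{2,0}\oplus E^{1,1}\oplus E^{0,2},\theta)$ on $\bar Z$, and we put $L=E^{2,0}$. Two standard facts will be used.
\begin{enumerate}
\item[(A)] The $E^{p,q}$ are compatible with pullback under morphisms of such pairs. If $s$ is a local equation of $S$, the Hodge norm of a local section is bounded near $S$ by a power of $|\log|s||$ (\cite{sch73}, \cite{cks86}).
\item[(B)] $L$ is nef and big. Indeed, on a modification of $\bar Z$ a power of $L$ is the pullback of an ample sheaf on the Baily-Borel compactification of $\sM$ (\cite[Proposition 3.4]{mu77}).
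\end{enumerate}
A line bundle $H$ is \textit{ample with respect to} an open set $U$ if the global sections of some power of $H$ generate it over $U$ and embed $U$. A big line bundle has this property for some dense Zariski open $U$. We write $\deg_H(\cdot)=\ch_1(\cdot).H^{d-1}$.

For a Mumford compactification $\bsM$, the logarithmic normal sheaf $\check N_{\bar Z/\bsM}$ is the cokernel of $T_{\bar Z}(-\log S)\to\varphi^*T_{\bsM}(-\log S_{\bsM})$. The same notation is used for other rational maps of pairs. Only first Chern classes will occur, so the indeterminacy locus plays no role.
\end{notations}

\section{Totally geodesic subvarieties of type $\SO(m,2)$ and $\SU(m,1)$}\label{type}

This section collects known facts. Let $(\ ,\ )$ be the rational symmetric form of signature $(n,2)$ on the space $V$ defining $\sM$, and put $\la x,y\ra=(x,\bar y)$ on $V_\C$. The domain $D$ is a component of
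$$\{[v]\in\PP(V_\C);\ (v,v)=0,\ \la v,v\ra<0\}.$$
At $[v]$ one has the $\la\ ,\ \ra$-orthogonal decomposition $V_\C=L\oplus E^{1,1}\oplus\bar L$, with $L=\C v$. The Hodge metric is $\la\ ,\ \ra$ on $E^{1,1}$ and $-\la\ ,\ \ra$ on $L\oplus\bar L$. A unit vector $v$ identifies the tangent space ${\rm Hom}(L,E^{1,1})$ of $D$ with $E^{1,1}$, and the curvature tensor of $D$ is then a non-zero multiple of
\begin{equation}\label{curv}
R(x,\bar y)z=\la x,y\ra z+\la z,y\ra x-(x,z)\bar y.
\end{equation}

Let $\Lambda\subset V_\C$ be a subspace with $D_\Lambda:=D\cap\PP(\Lambda)\neq\emptyset$, and let $m\geq 1$. We say that $\Lambda$ has \textit{type $\SO(m,2)$} if $\Lambda=\bar\Lambda$ and $\dim\Lambda=m+2$. It has \textit{type $\SU(m,1)$} if $(\ ,\ )$ vanishes on $\Lambda$ and $\dim\Lambda=m+1$. In either case $D_\Lambda$ is the symmetric domain of the group named, it is totally geodesic in $D$, and each of its non-empty open subsets spans $\Lambda$. Let $\Gamma_\Lambda$ be the stabilizer of $\Lambda$ in $\Gamma$.

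A \textit{totally geodesic subvariety} of $\sM$ is a closed irreducible algebraic subvariety which is the image of a connected totally geodesic submanifold of $D$.

\begin{theorem}[Moonen {\cite[Theorem 4.3]{mo98}}]\label{moonen}
A subvariety $W\subset\sM$ is totally geodesic if and only if it is the image of $X_1\times\{y\}$, where $X_1\times X_2\subset D$ is the domain of a Shimura subdatum, decomposed according to a splitting of its adjoint datum. Such a $W$ is of Hodge type if and only if it contains a CM point.
\end{theorem}

Moving $y$ to a CM point exhibits $W$ as a deformation of a subvariety of Hodge type. If $X_2$ is a point, $W$ itself is of Hodge type.

\begin{lemma}\label{geod}
Let $W\subset\sM$ be a totally geodesic subvariety of dimension $m\geq1$.
\begin{enumerate}
\item[a.] $W$ is the image of $D_\Lambda$, for some $\Lambda$ of type $\SO(m,2)$ or $\SU(m,1)$. We call this the type of $W$.
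\item[b.] $W$ is of Hodge type, except possibly if its type is $\SU(1,1)$.
\item[c.] $\Gamma_\Lambda$ acts irreducibly on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tangent space $P\subset E^{1,1}$ of $X_1\times\{y\}$ is stable under \eqref{curv}. So either $P=\bar P$, or $(\ ,\ )$ vanishes on $P$. Take $\Lambda=L\oplus P\oplus\bar L$ or $\Lambda=L\oplus P$ accordingly. Then $D_\Lambda$ has tangent space $P$, hence equals $X_1\times\{y\}$.

If $z\neq0$ is tangent to $X_2$, then for all $x\in P$
$$0=\la R(x,\bar x)z,z\ra=|x|^2|z|^2+|\la z,x\ra|^2-|(x,z)|^2.$$
By the Cauchy-Schwarz inequality $x\in\C\bar z$ and $\la z,x\ra=0$. So $P$ is an isotropic line, which proves b).

By Theorem \ref{moonen}, $\Gamma_\Lambda$ acts on $D_\Lambda$ through a lattice. Lattices in the identity component of ${\rm Aut}(D_\Lambda)$ are Zariski dense by Borel's density theorem \cite[Chapter V]{ra72}, and this group preserves no proper linear subspace of $\PP(\Lambda)$. This gives c).
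\end{proof}

If $W$ is non-singular, then $W=\Gamma_\Lambda\backslash D_\Lambda$. Put $\kappa_W=m$ for type $\SO(m,2)$ and $\kappa_W=m+1$ for type $\SU(m,1)$. Since $P=T_W\otimes L$ in the proof above, $\omega_W$ and $L^{\kappa_W}$ differ by the unitary flat bundle $\det\Lambda$. On a Mumford compactification $\bar W$, the extensions of $\omega_W$ and $L$ determined by the invariant metrics are $\omega_{\bar W}(S_{\bar W})$ and $L$ (\cite[Theorem 3.1 and Proposition 3.4]{mu77}). This is Mumford's proportionality
\begin{equation}\label{mum}
K_{\bar W}+S_{\bar W}\equiv\kappa_W\cdot L,
\end{equation}
where $\equiv$ denotes numerical equivalence. It applies in particular to $W=\sM$.

\section{A positive current and the relative proportionality inequality}\label{current}

We begin with the standard way of passing from intersection numbers to pointwise statements.

\begin{lemma}\label{pos}
Let $\Theta$ be a closed positive $(1,1)$-current on a projective manifold $X$. Let $H$ be nef and ample with respect to $U\subset X$. Let $\beta$ be either $1$ or a smooth closed semi-positive $(1,1)$-form, and put $r=\dim X-1$ or $r=\dim X-2$, respectively. Then $[\Theta].[\beta].H^r\geq0$, and equality implies $\Theta\wedge\beta=0$ on $U$.
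\end{lemma}

\begin{proof}
Sections $s_j$ of $H^a$ which embed $U$ define a singular weight $h=\frac1a\log\sum|s_j|^2$ on $H$, whose curvature $\alpha$ is a K\"ahler form on $U$. Fix a K\"ahler form $\alpha_0$ on $X$, an open set $U'\Subset U$ and $\epsilon>0$. Being nef, $H$ has a smooth weight $h_\epsilon$ with curvature $\geq-\epsilon\alpha_0$. For $c\gg0$ the regularized maximum of $h$ and $h_\epsilon-c$ is a smooth weight, equal to $h$ on $U'$, with curvature $\alpha_\epsilon\geq-\epsilon\alpha_0$. So
$$[\Theta].[\beta].(H+\epsilon[\alpha_0])^r=\int_X\Theta\wedge\beta\wedge(\alpha_\epsilon+\epsilon\alpha_0)^r\geq\int_{U'}\Theta\wedge\beta\wedge\alpha^r\geq0.$$
Let $\epsilon$ tend to $0$, and recall that a positive current of trace zero vanishes.
\end{proof}

\begin{assnot}\label{ass2}
Let $Z^\circ\subset Z$ be the open set where $\varphi$ is an immersion. Locally we trivialize $\varphi^*\V$ by flat sections, and regard a generator $v$ of $L$ as a holomorphic map to $V_\C$. Over $Z^\circ$, the vector $v$ and its first derivatives span a holomorphic subbundle $G$ of rank $d+1$, the affine tangent bundle. Differentiating $(v,v)=0$ gives $(G,v)=0$, that is $G\subset L\oplus E^{1,1}$. The Griffiths-Yukawa coupling is
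$$\theta^{(2)}_Z(\xi,\xi')=(\partial_\xi\partial_{\xi'}v,v)=-(\partial_\xi v,\partial_{\xi'}v).$$
So it vanishes if and only if $(\ ,\ )$ vanishes on $G$. For a totally geodesic subvariety this happens exactly for the type $\SU(m,1)$.

We make one of the two choices
$$\kappa=d,\quad F=G\oplus\bar L\qquad\mbox{or}\qquad\kappa=d+1,\quad F=G,$$
\textit{the second being allowed only if $\theta^{(2)}_Z=0$}, and we put
$$N=K_{\bar Z}+S-\kappa\cdot L.$$
The $C^\infty$ subbundle $F$ of the flat bundle is called \textit{flat} along a submanifold of $Z^\circ$ if it is locally constant there, as a subspace of $V_\C$.
\end{assnot}

\begin{proposition}\label{theta}
The class $N$ contains a closed positive current $\Theta$ with the following properties.
\begin{enumerate}
\item[a.] $\Theta$ is smooth on $Z^\circ$, and its local potentials are $-\infty$ on $Z\setminus Z^\circ$.
\item[b.] If the restriction of $\Theta$ to a locally closed complex submanifold of $Z^\circ$ is zero, then $F$ is flat along this submanifold.
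\end{enumerate}
\end{proposition}

\begin{proof}
The line bundle $\sO(-N)$ is $\det(T_{\bar Z}(-\log S)\otimes L)\otimes L^{\kappa-d}$. The Hodge metrics on $L$ and on $E^{1,1}$ induce a possibly degenerate metric on it, by means of $\theta:T_{\bar Z}(-\log S)\otimes L\to E^{1,1}$. Let $u$ be the logarithm of the squared norm of a local generator. It is smooth on $Z^\circ$ and tends to $-\infty$ along $Z\setminus Z^\circ$.

Over $Z^\circ$ one has $T_Z\otimes L=G/L$. Choose a holomorphic frame $e_0=v,e_1,\ldots,e_d$ of $G$ and put $g=|\det(\la e_a,e_b\ra)|$. Up to a pluriharmonic function,
$$u=\log g-\log|\la v,v\ra|\ \ \mbox{ if }\kappa=d,\qquad u=\log g\ \ \mbox{ if }\kappa=d+1.$$
At a given point we may assume that $\la v,v\ra=-1$ and that $e_1,\ldots,e_d$ are orthonormal vectors of $E^{1,1}$. Let $Q$ be their orthogonal complement in $E^{1,1}$, and $q:V_\C\to Q$ the orthogonal projection. So $G^\perp=Q\oplus\bar L$ and $\ker q=G\oplus\bar L$. For a tangent vector $\xi$ of type $(1,0)$ let $x$ be the $E^{1,1}$-component of $\partial_\xi v$. Differentiating the Gram determinants gives
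$$\partial_\xi\partial_{\bar\xi}\log|\la v,v\ra|=-|x|^2,\qquad
\partial_\xi\partial_{\bar\xi}\log g=\sum_{a=0}^d\frac{\la(\partial_\xi e_a)^\perp,(\partial_\xi e_a)^\perp\ra}{\la e_a,e_a\ra},$$
where $\perp$ denotes the component in $G^\perp$. The term $a=0$ vanishes, since $\partial_\xi v\in G$. For $a\geq1$ the identity $(e_a,v)=0$ shows that the $\bar L$-component of $\partial_\xi e_a$ has Hodge norm $|(\partial_\xi e_a,v)|=|(e_a,x)|$. Therefore
$$\partial_\xi\partial_{\bar\xi}\log g=\sum_{a=1}^d|q(\partial_\xi e_a)|^2-\sum_{a=1}^d|(e_a,x)|^2.$$
The last sum equals $|x|^2-|q(\bar x)|^2$, and it is zero if $\theta_Z^{(2)}=0$. We obtain
\begin{equation}\label{gauss}
\partial_\xi\partial_{\bar\xi}u=
\begin{cases}
\sum_a|q(\partial_\xi e_a)|^2+|q(\bar x)|^2&\mbox{ if }\kappa=d,\\
\sum_a|q(\partial_\xi e_a)|^2&\mbox{ if }\kappa=d+1.
\end{cases}
\end{equation}
Thus $u$ is plurisubharmonic on $Z$.

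Consider a small polydisc in which $S$ is given by a product $s$ of coordinates. By (A), for $\epsilon>0$ the function $u+\epsilon\log|s|$ tends to $-\infty$ along $S$, so it is plurisubharmonic on the polydisc. Its values on the distinguished boundary bound it from above, uniformly in $\epsilon$. Hence $u$ is bounded above and extends to a plurisubharmonic function. The currents $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial u$ glue to a positive current $\Theta$ in the class $N$, which satisfies a).

Suppose that \eqref{gauss} vanishes for $\xi$. If $\kappa=d$, then the $\partial_\xi e_a$ and $\partial_{\bar\xi}\bar v\in\bar x+\bar L$ lie in $\ker q=F$. If $\kappa=d+1$, then $\partial_\xi e_a$ has no component in $Q$ or in $\bar L$, so it lies in $G=F$. The remaining derivatives $\partial_{\bar\xi}e_a$ and $\partial_\xi\bar v$ are zero, and b) follows.
\end{proof}

\begin{lemma}\label{flat}
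If $F$ is flat on a non-empty open subset of $Z^\circ$, then the closure of $\varphi(Z)$ in $\sM$ is totally geodesic. Its type is $\SO(d,2)$ if $\kappa=d$, and $\SU(d,1)$ if $\kappa=d+1$.
\end{lemma}

\begin{proof}
Write $F\subset V_\C$ for the constant value on a small ball. If $\kappa=d$, it contains $\bar v$ and hence the derivatives of $\bar v$. So $\bar F=\bar G+L\subset F$, and $F$ has type $\SO(d,2)$. If $\kappa=d+1$, then $F=G$ has type $\SU(d,1)$. By the identity theorem the universal covering of $Z$ maps to $D_F$, and its image contains an open subset of $D_F$. So $D_F$ is an irreducible component of the preimage in $D$ of the irreducible $d$-dimensional variety $\overline{\varphi(Z)}$. The other components are its $\Gamma$-translates.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{mvz}}]\label{HHP}
Assume that $H=K_{\bar Z}+S$ is nef and ample with respect to $Z$. Let $\kappa=d$ if $\theta^{(2)}_Z\neq0$, and $\kappa=d+1$ otherwise. Then
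\begin{multline*}
\kappa\cdot\deg_H(\check N_{\bar Z/\bsM})+(n-\kappa)\cdot\deg_H(\Omega^1_{\bar Z}(\log S))\\
=n\cdot\big(\deg_H(\Omega^1_{\bar Z}(\log S))-\kappa\cdot\deg_H(L)\big)\geq0.
\end{multline*}
In case of equality, $\varphi$ is an immersion and the closure of its image is totally geodesic, of type $\SO(d,2)$ or $\SU(d,1)$ respectively. It is of Hodge type or, for the type $\SU(1,1)$, a deformation of a Shimura curve.
\end{theorem}

\begin{addendum}[{\cite[Addendum 2.4]{mvz}}]\label{add}
If instead $\sM$ is a Shimura variety of type $\SU(n,1)$, then $\theta^{(2)}_Z=0$ and
\begin{multline*}
(d+1)\cdot\deg_H(\check N_{\bar Z/\bsM})+(n-d)\cdot\deg_H(\Omega^1_{\bar Z}(\log S))\\
=(n+1)\cdot\big(\deg_H(\Omega^1_{\bar Z}(\log S))-(d+1)\cdot\deg_H(L)\big)\geq0,
\end{multline*}
with the same conclusion in case of equality.
\end{addendum}

\begin{proof}[Proof of Theorem \ref{HHP} and Addendum \ref{add}]
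By \eqref{mum} one has $\ch_1(\check N_{\bar Z/\bsM})\equiv H-nL$, so both sides of the identity in the theorem equal $n\cdot N.H^{d-1}$. By Lemma \ref{pos} this number is non-negative, and if it is zero then $\Theta=0$ on $Z$. In this case the potentials of $\Theta$ are pluriharmonic on $Z$. Proposition \ref{theta} shows that $Z^\circ=Z$ and that $F$ is flat, and Lemmas \ref{flat} and \ref{geod} apply.

In the Addendum, $\sM$ is uniformized by $D_\Lambda$ for a subspace $\Lambda$ of type $\SU(n,1)$ in $V_\C=\Lambda\oplus\bar\Lambda$. The proofs of \ref{theta} and \ref{flat} used only the real structure of $V$. Since $G\subset\Lambda$, the coupling vanishes. The same argument applies, with $\kappa=d+1$ and $\ch_1(\check N_{\bar Z/\bsM})\equiv H-(n+1)L$.
\end{proof}

\begin{remark}
In the case of equality $\varphi$ is automatically proper, so $Z$ is a finite \'etale covering of $\Gamma_F\backslash D_F$. We include the argument, although it is not needed later. Let $Z^+\subset\bar Z$ be the complement of the components of $S$ with non-trivial local monodromy. By \cite[\S9]{gr70}, $\varphi$ extends to a proper map $Z^+\to\sM$. The current $\Theta$ is supported on $S$, so it is an effective real divisor $\Delta$ with $\Delta.H^{d-1}=0$.

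Let $S_1=\{s_1=0\}$ be a component of $S$ meeting $Z^+$. It occurs in $\Delta$, because $d\varphi(s_1\partial_{s_1})$ is divisible by $s_1$. Hence $S_1.H^{d-1}=0$, and in particular $d\geq2$. If $\varphi$ were generically finite on $S_1$, then (B) and Proposition \ref{theta}, applied to $S_1$, would make its log canonical class $H|_{S_1}$ big, a contradiction. So $\Delta\cap Z^+$ is exceptional for $\varphi$. It is also $\varphi$-nef, as $\Delta\equiv H-\kappa L$. An effective divisor with these two properties is zero by the negativity lemma \cite[Lemma 3.39]{km98}. Thus $Z^+=Z$.
\end{remark}

\section{Subvarieties of $\sM$ containing a special divisor}\label{divisor}

\begin{assnot}\label{ass3}
From now on $\sM$ is of type $\SO(n,2)$, $d\geq2$, and $\varphi$ is an embedding, so that $Z^\circ=Z$. Let $W\subset Z$ be a non-singular divisor which is a totally geodesic subvariety of $\sM$, that is, a subvariety of Hodge type or a deformation of one. Let $\bar W$ be a Mumford compactification, and let $W^c$ be the closure of $W$ in $\bar Z$. Nothing is assumed about the singularities of $W^c$ or about the way it meets $S$.

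Degrees on $\bar W$ are taken with respect to $L$. By \eqref{mum}, using $\omega_{\bar W}(S_{\bar W})$ as in \cite{mvz} would multiply all of them by the same positive constant. We consider three conditions of \textit{relative proportionality}:
\begin{enumerate}
\item[i)] $W$ has type $\SO(d-1,2)$, and $\deg\check N_{\bar W/\bar Z}=\frac1{d-1}\deg T_{\bar W}(-\log S_{\bar W})$.
\item[ii)] $\theta_Z^{(2)}=0$, so $W$ has type $\SU(d-1,1)$, and $\deg\check N_{\bar W/\bar Z}=\frac1{d}\deg T_{\bar W}(-\log S_{\bar W})$.
\item[iii)] $d=2$ and $\deg\check N_{\bar W/\bar Z}=0$.
\end{enumerate}
In \ref{ass2} we choose $\kappa=d$ in the cases i) and iii), and $\kappa=d+1$ in case ii).
\end{assnot}

\begin{lemma}\label{num}
Each of the three conditions implies $N.W^c.L^{d-2}=0$. In case iii) the curve $W$ has type $\SU(1,1)$.
\end{lemma}

\begin{proof}
Let $\hat W\to\bar W$ be a modification along the boundary on which the map to $\bar Z$ becomes a morphism. By (A) the bundles $L$ on $\bar W$ and on $\bar Z$ have the same pullback to $\hat W$. Put $\ell=W^c.L^{d-1}$, which is positive by (B). The projection formula and \eqref{mum} give
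\begin{gather*}
\deg T_{\bar W}(-\log S_{\bar W})=-\kappa_W\cdot\ell,\\
\deg\check N_{\bar W/\bar Z}=\kappa_W\cdot\ell-(K_{\bar Z}+S).W^c.L^{d-2}.
\end{gather*}
The potentials of $\Theta$ are finite on $W$, so $\Theta$ pulls back to a positive current on $\hat W$. By Lemma \ref{pos},
\begin{equation}\label{reverse}
0\leq N.W^c.L^{d-2}=(\kappa_W-\kappa)\cdot\ell-\deg\check N_{\bar W/\bar Z}.
\end{equation}
In the cases i) and ii) one has $\kappa_W=\kappa-1$, and the condition says that $\deg\check N_{\bar W/\bar Z}=-\ell$. In case iii) the right hand side is $(\kappa_W-2)\cdot\ell$ with $\kappa_W\in\{1,2\}$, which forces $\kappa_W=2$.
\end{proof}

\begin{remark}
The denominator $d=\dim W+1$ in ii) is the one of \cite[Theorems 0.3 and 3.3]{mvz}. The denominator $d+1$ in \cite[Theorem 4.4, ii)]{mvz} is a misprint: by \eqref{reverse} no divisor satisfies the equation printed there.
\end{remark}

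The next proposition is the central step.

\begin{proposition}\label{leaf}
Let $W$ satisfy i), ii) or iii). Assume that a dense Zariski open subset $W^\circ\subset W$ is covered by coordinate polydiscs $(t,w)=(t,w^1,\ldots,w^{d-1})$ of $Z$, such that $W=\{t=0\}$ and such that
\begin{enumerate}
\item the coordinates $t$ of any two polydiscs differ by a locally constant factor;
\item the restriction of $\Theta$ to each hypersurface $\{t={\rm const}\}$ is zero.
\end{enumerate}
Then $F$ is flat on a non-empty open subset of $Z$.
\end{proposition}

\begin{proof}
By Proposition \ref{theta}, on each polydisc $F=F_t$ depends on $t$ alone. It contains $v(t,w)$ and $\partial_tv(t,w)$ for all $w$. Let $\Lambda_t\subset F_t$ be the span of the vectors $v(t,w)$, for fixed $t$ and varying $w$. Then $\Lambda_0$ is the space $\Lambda$ attached to $W$ in Lemma \ref{geod}. Choose points $w_1,\ldots,w_r$ such that the vectors $f_j(t)=v(t,w_j)$ form a basis of $\Lambda$ for $t=0$.

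\medskip
\noindent\textit{Cases i) and ii).} Here $F$ has rank $r+1$. Suppose first that $\Lambda_{t_0}=F_{t_0}$ for some polydisc and some $t_0$. Near $t_0$ the space $F_t$ then has a basis consisting of vectors $v(t,w)$ with fixed $w$. They are holomorphic in $t$ and their derivatives lie in $F_t$. So $F_t$ is constant near $t_0$, as claimed.

Suppose now that $\dim\Lambda_t\leq r$ for all polydiscs and all $t$. We will derive a contradiction. For small $t$ the $f_j(t)$ are a basis of $\Lambda_t$, so
$$v(t,w)=\sum_j c_j(t,w)\cdot f_j(t)$$
with holomorphic coefficients $c_j$. Define a linear map $\lambda:\Lambda\to F_0/\Lambda\cong\C$ by $\lambda(f_j(0))=f_j'(0)$. Differentiating at $t=0$ gives
\begin{equation}\label{focal}
\lambda(v(0,w))=\partial_tv(0,w)\mod\Lambda\qquad\mbox{for all }w.
\end{equation}
If $\lambda$ were zero, then $G\subset\Lambda$ at the points of $W$. This is impossible, since $G$ has rank $d+1$: in case ii) one has $\dim\Lambda=d$, and in case i) one has $\dim\Lambda=d+1$ and $\bar v\in\Lambda\setminus G$.

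Formula \eqref{focal}, on any open set of values of $w$, determines $\lambda$. It shows that $\lambda$ does not change if $v$ is multiplied by a unit, or if the coordinates $w$ are replaced, because $v$ and its derivatives along $W$ lie in $\Lambda$. Multiplying $t$ by a constant only rescales $\lambda$. Hence the hyperplanes $\ker\lambda$ glue to a local subsystem of rank $r-1\geq1$ of the local system $\Lambda$ on $W^\circ$. As $\pi_1(W^\circ)$ surjects onto $\pi_1(W)=\Gamma_\Lambda$, this contradicts Lemma \ref{geod}, c).

\medskip
\noindent\textit{Case iii).} Here $F=G\oplus\bar L$ has rank $4$, and it contains $f_j(t)$ and $\overline{f_j(t)}$. By Lemma \ref{num} the space $\Lambda$ has type $\SU(1,1)$, so $r=2$. It is non-degenerate for $\la\ ,\ \ra$ and orthogonal to $\bar\Lambda$, so $\Lambda\cap\bar\Lambda=0$. Hence $f_1,f_2,\bar f_1,\bar f_2$ is a basis of $F_t$ for small $t$, and in particular $F_t=\bar F_t$. The $f'_j$ lie in $F_t$, and therefore so do their conjugates. Thus all derivatives of this basis lie in $F_t$, and $F_t$ is constant near $t=0$.
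\end{proof}

\section{A characterization of special subvarieties by $\rho$ divisors}\label{char}

The coordinates required in Proposition \ref{leaf} come from a numerical relation between divisors. We keep the assumptions on $Z$ made in \ref{ass3}.

\begin{lemma}\label{pencil}
Let $B\neq0$ and $B'$ be effective divisors on $\bar Z$ without common components. Assume that $B\equiv B'$ and $N.B.L^{d-2}=0$. Then near each smooth point of $B_{\rm red}$ in $Z\setminus B'$ one can choose an equation $t$ of $B_{\rm red}$, such that any two of these equations differ by a locally constant factor, and such that $\Theta$ restricts to zero on the level sets of $t$.
\end{lemma}

\begin{proof}
The line bundle $\sO(B-B')$ has real Chern class zero, so it has a flat Hermitian metric. Write its canonical rational section in local flat frames of norm one. This gives local meromorphic functions $f$ with divisor $B-B'$, any two of which differ by a locally constant factor of modulus one.

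Let $\pi:X\to\bar Z$ be a desingularization of the blowing up of the scheme $B\cap B'$. The $f\circ\pi$ are holomorphic maps to $\PP^1$. The Fubini-Study form of mass one is invariant under rotations, so its pullbacks glue to a smooth closed semi-positive form $\beta$ on $X$. By the Poincar\'e-Lelong formula for $\log\frac{|f|^2}{1+|f|^2}$, the form $\beta$ is cohomologous to the zero divisor $B_0$ of the maps $f\circ\pi$. Since $\pi_*B_0=B$,
$$[\pi^*\Theta].[\beta].(\pi^*L)^{d-2}=N.B.L^{d-2}=0.$$
By (B) and Lemma \ref{pos}, $\Theta\wedge df\wedge d\bar f$ vanishes on a dense open set.

Near a point as in the statement, $f=t^a$, where $a$ is the multiplicity of $B$ and $t$ is an equation of $B_{\rm red}$. The function $|t|$ does not depend on any choice, so $t$ is unique up to a locally constant factor. By continuity $\Theta\wedge dt\wedge d\bar t=0$, which means that $\Theta$ restricts to zero on the level sets of $t$.
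\end{proof}

\begin{theorem}\label{main}
Let $Z\subset\sM$ be a closed submanifold of dimension $d\geq2$, with a compactification $\bar Z$ as in \ref{not}. Let $W_i$, $i\in I$, be distinct non-singular divisors on $Z$, each a Shimura subvariety of $\sM$ of Hodge type or a deformation of one.
\begin{enumerate}
\item[i)] If $\#I\geq\rho(\bar Z)$, and if every $W_i$ has type $\SO(d-1,2)$ and satisfies
$$\deg\check N_{\bar W_i/\bar Z}=\frac{\deg T_{\bar W_i}(-\log S_{\bar W_i})}{d-1},$$
then $Z$ is of Hodge type for $\SO(d,2)$.
\item[ii)] If $\#I\geq\rho(\bar Z)$, if $\theta^{(2)}_Z=0$, and if every $W_i$ satisfies
$$\deg\check N_{\bar W_i/\bar Z}=\frac{\deg T_{\bar W_i}(-\log S_{\bar W_i})}{d},$$
then $Z$ is of Hodge type for $\SU(d,1)$.
\item[iii)] If $d=2$, $I=\{1,2\}$ and $\deg\check N_{\bar W_i/\bar Z}=0$ for both curves, then $Z$ is of Hodge type and, up to a finite \'etale covering, a product of two Shimura curves of Hodge type.
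\end{enumerate}
If $Z$ is only locally closed, the conclusions hold for the normalization of its closure.
\end{theorem}

This contains \cite[Theorem 4.4]{mvz}, where Shimura varieties are likewise taken up to \'etale coverings, and where the two curves in iii) are in addition required to meet.

\begin{proof}
By Lemma \ref{num} one has $N.W_i^c.L^{d-2}=0$ for all $i$. We show that $F$ is flat on some non-empty open set. By Lemma \ref{pencil} and Proposition \ref{leaf}, applied to a component of $B$, this is true whenever the following holds:
\begin{enumerate}
\item[$(*)$] Some effective divisor $B\neq0$, supported on $\bigcup W_i^c$, is numerically equivalent to an effective divisor $B'$ having no component in common with $B$.
\end{enumerate}

Consider i) and ii). If the classes of the $W_i^c$ in ${\rm NS}(\bar Z)_\Q$ are linearly dependent, then sorting the terms of an integral relation by sign gives $(*)$. If they are independent, they form a basis, since $\#I\geq\rho(\bar Z)$. Writing $L$ in this basis one finds $N.L^{d-1}=0$. By Lemma \ref{pos} the current $\Theta$ vanishes on a dense open set, and by Proposition \ref{theta} the bundle $F$ is flat there.

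In iii), the curve $\bar W_i$ is the normalization of $W_i^c$, and all points of $S_{\bar W_i}$ map to $S$. So the adjunction formula gives
$$(W_i^c)^2\geq\deg(K_{\bar W_i}+S_{\bar W_i})-(K_{\bar Z}+S).W_i^c=\deg\check N_{\bar W_i/\bar Z}=0.$$
If $(W_1^c+W_2^c)^2>0$, the Riemann-Roch theorem provides a non-constant rational function with poles only on $W_1^c\cup W_2^c$. Its divisors of poles and of zeros satisfy $(*)$. Otherwise $(W_1^c)^2=W_1^c.W_2^c=(W_2^c)^2=0$. By the Hodge index theorem the two classes are then proportional, and $(*)$ holds again.

In all three cases Lemmas \ref{flat} and \ref{geod}, b) now show that the closure of $Z$ is of Hodge type, with normalization $\Gamma_F\backslash D_F$. This proves i) and ii).

It remains to find the product decomposition in iii). The quadric in $\PP(F)$ is $\PP^1\times\PP^1$, and $D_F=\HH\times\HH$. Let $\Lambda\subset F$ be the isotropic plane attached to $W_1$. Then $\PP(\Lambda)$ is a line on the quadric, so we may assume $D_\Lambda=\HH\times\{y\}$. Since $W_1\subset Z$, one has $\Gamma_\Lambda\subset\Gamma_F$. A subgroup of finite index of $\Gamma_\Lambda$ acts as a lattice on the first factor, and by rotations around $y$ on the second. So some commutator acts non-trivially on the first factor and trivially on the second. A lattice in ${\rm PSL}_2(\R)^2$ containing such an element is reducible, that is, it contains a product of two lattices with finite index \cite[Chapter V]{ra72}. Hence a finite \'etale covering of $\Gamma_F\backslash D_F$ is a product of two curves. The images of the two fibres through a CM point are totally geodesic, and so they are of Hodge type by Theorem \ref{moonen}.
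\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
For a non-singular curve $\bar C\subset\bar Y$ one has
\begin{gather*}
\deg\check N_{\bar C/\bar Y}=\bar C.\bar C+\deg(S_{\bar C})-S_{\bar Y}.\bar C,\\
\deg T_{\bar C}(-\log S_{\bar C})=-K_{\bar Y}.\bar C-\bar C.\bar C-\deg(S_{\bar C}).
\end{gather*}
So the two equations in Theorem \ref{surface} are those of Theorem \ref{main}, i) and ii), for $d=2$.
\end{proof}

\end{document}
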